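\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Freeness and near freeness beyond one third]{Freeness and near freeness of line arrangements beyond the one-third threshold}
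\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Ibadula and M\u acinic showed that near freeness of an arrangement of $d$ complex lines is combinatorial when the smaller exponent is at most $(d-1)/3$. We extend the range to $(1/3+\eps)d$, for an absolute constant $\eps>0$, and prove the Terao conjecture in the same range. The main step is a gap theorem for the number of invariant lines of a plane foliation.
\end{abstract}

\maketitle

\section{Introduction}

Put $V=\C^3$ and $S=\C[x,y,z]$. Let $\A$ be an arrangement of $d\geq1$ lines in $\PP^2=\PP(V)$, and choose an equation $\alpha_H\in V^*$ for each $H\in\A$. The module
$$
D(\A)=\{\theta\in\Der S \mid \theta(\alpha_H)\in S\alpha_H \text{ for all } H\in\A\}
$$
is graded by the degree of the coefficients. It splits as $S\theta_E\oplus D_0(\A)$, where $\theta_E$ is the Euler derivation and $D_0(\A)$ consists of the derivations that kill $\prod_H\alpha_H$. We write $\mdr(\A)$ for the least degree of a non-zero element of $D_0(\A)$.

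For $a\leq b$, one calls $\A$ \emph{free} with exponents $(a,b)$ if $D_0(\A)\cong S(-a)\oplus S(-b)$, and \emph{nearly free} with exponents $(a,b)$ if there is a minimal resolution
$$
0\to S(-b-1)\to S(-a)\oplus S(-b)^2\to D_0(\A)\to0 .
$$
The intersection lattice $L(\A)$ determines the reduced characteristic polynomial $\chi_0(\A,t)=t^2-(d-1)t+b_2^0(\A)$. The \textbf{Terao conjecture} predicts that it also determines freeness, and the same question is open for near freeness. We start from two results that give a positive answer when the exponents are far apart. Throughout, $n$ and $r$ are non-negative integers.

\begin{theorem}[Abe, \cite{A}]\label{thm:Abe}
If $\chi_0(\A,t)=(t-n)(t-n-r)$ and $r\geq n-3$, then $L(\A)$ determines whether $\A$ is free.
\end{theorem}

\begin{theorem}[Abe--Ibadula--M\u acinic, {\cite[Theorem 1.4]{AIM}}]\label{thm:AIM}
If $\chi_0(\A,t)=(t-n)(t-n-r)+1$ and $r\geq n>0$, then $L(\A)$ determines whether $\A$ is free and whether it is nearly free.
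\end{theorem}

Since $d=2n+r+1$, both results stop at $n=d/3+O(1)$. Later work has settled the cases of few lines and of small exponents. The Terao conjecture was proved for $d\leq14$ in \cite{BK} and for $d=17$ in \cite{MSS}. Anghel and Stan \cite{AS1,AS2} reach all $d\leq20$, and all free arrangements with smaller exponent at most $9$. As far as we know, the proportion $1/3$ has not been improved. Our main result improves it, with no further hypothesis on the arrangement.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. If $\chi_0(\A,t)=(t-n)(t-n-r)+c$ with $c\in\{0,1\}$ and
$$
r\geq(1-\eps)n-3,
$$
then $L(\A)$ determines whether $\A$ is free and whether it is nearly free.
\end{theorem}

In Section \S\ref{sec:comb} we deduce this from a statement that puts no restriction on the characteristic polynomial.

\begin{theorem}\label{thm:mdr}
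There is an absolute constant $\eps>0$ such that, if $\mdr(\A)\leq(\frac13+\eps)d$ and $L(\B)\cong L(\A)$, then $\mdr(\B)=\mdr(\A)$.
\end{theorem}

The proportion $1/3$ has a geometric meaning. A foliation of degree $e\geq1$ on $\PP^2$ has at most $3e$ invariant lines, see \cite{P,MP}. So, below $d/3$, a derivation of minimal degree has to come from a pencil of lines. The bound $3e$ is attained, for $e=N+1$, by the \emph{Fermat foliation} $x^{N+1}\partial_x+y^{N+1}\partial_y+z^{N+1}\partial_z$. Its invariant lines form the full monomial arrangement
$$
\cM_N:\quad xyz(x^N-y^N)(y^N-z^N)(z^N-x^N)=0 .
$$
In Section \S\ref{sec:fol} we show that, in large degree, every other foliation misses the bound by a fixed proportion.

\begin{theorem}\label{thm:fol}
There are $\eps_0>0$ and $e_0$ such that every foliation of degree $e\geq e_0$ on $\PP^2$ with at least $(3-\eps_0)e$ invariant lines is projectively equivalent to the Fermat foliation.
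\end{theorem}

The proof rests on an estimate for the number of double points, given in Section \S\ref{sec:double}. For a suitable Hermitian metric, the two lines through a typical double point are nearly orthogonal. Many double points would therefore force a positive proportion of the lines to cluster, and we rule out such clusters.

This step uses compactness, so we obtain no numerical value for $\eps$, and the two conjectures remain open outside the range of Theorem \ref{thm:main}. The examples at the end of the paper show some limits to further extensions.

\section{Preliminaries}\label{sec:prelim}

We denote by $m_p$ the number of lines of $\A$ through a point $p$, by $n_H$ the number of intersection points on $H\in\A$, and by $t_2$ the number of double points. Unless a range is given, sums over $p$ run over all intersection points. Thus
\begin{equation}\label{eq:count}
\sum_p m_p=\sum_H n_H,\quad \sum_p m_p(m_p-1)=d(d-1),\quad \sum_p(m_p-1)=b_2^0+d-1 .
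\end{equation}

The sheaf associated with $D_0(\A)$ is the rank two bundle $\cE=T_{\PP^2}(-\log\A)(-1)$. It satisfies $H^0(\cE(j))=D_0(\A)_j$ and
$$
c_1(\cE(j))=2j+1-d,\qquad c_2(\cE(j))=b_2^0-j(d-1-j).
$$

\begin{theorem}[du Plessis--Wall \cite{dPW}, Dimca \cite{D}]\label{thm:dPW}
Let $\rho=\mdr(\A)$. The integer $b_2^0-\rho(d-1-\rho)$ is non-negative. It equals $0$ if and only if $\A$ is free, and $1$ if and only if $\A$ is nearly free.
\end{theorem}

\begin{lemma}\label{lem:RR}
Suppose that $\chi_0(\A,t)=(t-n)(t-n-r)+c$ and $\mdr(\A)\geq n$. If $c=0$, then $\A$ is free with exponents $(n,n+r)$. If $c=1$, then either $\A$ is nearly free, or $r=2$ and $\A$ is free.
\end{lemma}

\begin{proof}
Let $h=\lfloor d/2\rfloor$. The function $j(d-1-j)$ is non-decreasing on the integers $0\leq j\leq h$. Hence $\cE(h)$ has $c_1\in\{0,1\}$ and $c_2\leq c$, and Riemann--Roch gives $\chi(\cE(h))=2+c_1(c_1+3)/2-c_2>0$. As $H^2(\cE(h))$ is dual to $H^0(\cE(h-c_1-3))$, we get $\mdr(\A)\leq h$. So the integer in Theorem \ref{thm:dPW} is at most $c$. Finally, the exponents of a free arrangement are the roots of $\chi_0$, and for $c=1$ these are integers only if $r=2$.
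\end{proof}

A \emph{foliation} of degree $e\geq0$ is a section of $T_{\PP^2}(e-1)$ with finitely many zeros, up to a scalar. It is given by a derivation $\theta$ of degree $e$, modulo $S\theta_E$. A line $H$ is \emph{invariant} if $\alpha_H$ divides $\theta(\alpha_H)$. The use of Bogomolov--Sommese vanishing in the next proposition is that of \cite[\S4]{AS2}, where $(d,e)=(19,8)$.

\begin{prop}\label{prop:fol}
Let $\A$ consist of $d\geq e+2$ invariant lines of a foliation of degree $e\geq1$. Then:
\begin{enumerate}
\item $n_H\leq e+1$ and $m_p\leq e+1$ for all $H$ and $p$;
\item $\sum_p(m_p-2)^2\geq(d-e-2)^2$;
\item $0\leq4\bigl(b_2^0-e(d-1-e)\bigr)\leq e(3e-d)$.
\end{enumerate}
In particular $d\leq3e$, and if $d=3e$ then $\chi_0(\A,t)=(t-e)(t-2e+1)$.
\end{prop}

\begin{proof}
(1) On $H$ the foliation induces a non-zero section of $T_H(e-1)=\OO_H(e+1)$, which vanishes at the intersection points. Let $\partial_p$ be the constant derivation defined by $p$. The form $\det(\theta_E,\theta,\partial_p)$ has degree $e+1$ and vanishes on every invariant line through $p$. It is non-zero because $e\geq1$ and the foliation has finitely many zeros.

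(2) Let $Y$ be the blow-up of the intersection points, with exceptional curves $E_p$. Let $h$ be the class of a line and $D$ the reduced total transform of $\A$. A vector field that vanishes at $p$ lifts to a field tangent to $E_p$. So the foliation gives an injection
$$
\OO_Y((1-e)h)\to T_Y(-\log D)\cong\Omega^1_Y(\log D)\otimes\OO_Y(-K_Y-D).
$$
Thus $\OO_Y(G)\subset\Omega_Y^1(\log D)$ for $G=(d-e-2)h-\sum_p(m_p-2)E_p$. By the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}, an invertible subsheaf of $\Omega^1_Y(\log D)$ is not big. Since $G\cdot h\geq0$, this forces $G^2\leq0$.

(3) The first inequality holds because $\cE(e)$ has a section with finitely many zeros. By \eqref{eq:count} and (1),
$$
\sum_p(m_p-2)^2\leq d(d-1)-4(b_2^0+d-1)+d(e+1).
$$
Comparing with (2) gives the second inequality.
\end{proof}

We also need the Szemer\'edi--Trotter theorem over $\C$.

\begin{theorem}[T\'oth \cite{T}, Zahl \cite{Z}]
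For $m\geq2$, the number of points with $m_p\geq m$ is $O(d^2/m^3+d/m)$, with an absolute implied constant.
\end{theorem}

Summing over dyadic ranges, we find an absolute constant $C\geq1$ such that
\begin{equation}\label{eq:ST}
\sum_{M<m_p\leq d/M}m_p^2\leq Cd^2/M\qquad\text{for all }M\geq2 .
\end{equation}
For fixed $M$, the number of points with $m_p>d/M$ is bounded independently of $d$. Two points lie on only one line, so a bounded set of points has at most $s+O(1)$ incidences with any $s$ lines.

\section{An estimate for the number of double points}\label{sec:double}

In this section $\A$ runs through a sequence of arrangements with $d\to\infty$. We omit the index of the sequence and pass to subsequences freely.

\begin{prop}\label{prop:double}
If $\max_H n_H$ and $\max_p m_p$ are both at most $(\frac13+o(1))d$, then $t_2=o(d^2)$.
\end{prop}

\subsection{A criterion for concurrency}

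Let $\cS$ be a set of $s\to\infty$ lines and $\cP$ a finite set of points. Two distinct lines of $\cS$ form a \emph{far pair} if they do not meet in $\cP$. For $H\in\cS$, let $\nu(H)=|H\cap\cP|$, and let $\phi(H)$ be the number of far pairs containing $H$. We call $(\cS,\cP)$ \emph{tight} if
$$
\sum_{H\in\cS}|\nu(H)-\phi(H)|=o(s^2).
$$
For a function $f$ on $\cS$, let $f_p$ be the sum of its values on the lines through $p$. If $(\cS,\cP)$ is tight and $f,g$ are uniformly bounded real functions, then
\begin{equation}\label{eq:tight}
\sum_{p\in\cP}f_pg_p=\sum_{\cS}f\cdot\sum_{\cS}g+\sum_{\{H,K\}\text{ far}}\bigl(f(H)-f(K)\bigr)\bigl(g(H)-g(K)\bigr)+o(s^2).
\end{equation}
Indeed, expanding both sides shows that the error term is exactly $\sum_H(\nu(H)-\phi(H)-1)f(H)g(H)$.

\begin{lemma}\label{lem:conc}
Let $(\cS,\cP)$ be tight and situated in the affine plane $\C^2$. Assume that:
\begin{enumerate}
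\item the distribution of the directions of the lines converges weakly to a probability measure $\sigma$ on $\PP^1$ whose support has at least three points;
\item for each $\tau>0$, only $o(s^2)$ far pairs have directions more than $\tau$ apart.
\end{enumerate}
Then some point of $\cP$ lies on $(1-o(1))s$ lines of $\cS$.
\end{lemma}

\begin{proof}
Here $m_p$ is the multiplicity in $\cS$. Choose linear forms with $\ell_1+\ell_2+\ell_3=0$ whose kernels are three distinct points of $\supp\sigma$. Put $\|p\|=\max_i|\ell_i(p)|$ and $\beta=10^{-3}$. Let $D_i$ be the set of directions of the lines
\begin{equation}\label{eq:line}
\ell_i+\lambda\ell_{i+1}=a,\qquad|\lambda|<\beta,
\end{equation}
with indices modulo $3$. The $D_i$ are disjoint and open. Take continuous functions $f_i\geq0$ supported in $D_i$ with $\int f_i\,d\sigma=1$, and view them as functions on $\cS$. Applying \eqref{eq:tight} to $1$ and to $f_i-1$ gives
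$$
\sum_{p\in\cP}m_p^2=(1+o(1))s^2,\qquad\sum_{p\in\cP}(f_{i,p}-m_p)^2=o(s^2).
$$
After discarding points that contribute $o(s^2)$ to the first sum, we have $f_{i,p}=(1+o(1))m_p>0$ uniformly on the remaining points.

Choose one of the remaining points $p$ at random, with probability proportional to $m_p^2$. Given $p$, choose lines $H_1,H_2,H_3$ through it independently, with $H_i=H$ having probability $f_i(H)/f_{i,p}$. Two lines meet at most once, so for $i\neq j$
$$
\Pr(H_i=H,\ H_j=K)\leq(1+o(1))f_i(H)f_j(K)/s^2 .
$$
The right side has total mass $1+o(1)$. Hence $H_i$ and $H_j$ are independent up to an error $o(1)$ in total variation.

Take a closed ball of least radius $R\geq0$ that contains $p$ with probability at least $9/10$, and translate its centre to the origin. Let $a_i$ be the constant in the equation \eqref{eq:line} of $H_i$, so that $|a_i-\ell_i(p)|\leq\beta\|p\|$. In particular $\Pr(|a_j|>2R)\leq1/10$. At least two of the numbers $|\ell_j(p)|$ are at least $\|p\|/2$. So $|a_i|>10R$ implies $|a_j|>2R$ for some $j\neq i$, and
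$$
\Pr(|a_i|>10R)\leq\tfrac15\Pr(|a_i|>10R)+o(1).
$$
It follows that $\|p\|\leq11R$ with probability $1-o(1)$.

Suppose that $R>0$ along a subsequence. Rescale so that $R=1$, and pass to a limit in law of $(p,a_1,a_2,a_3)$. In the limit the $a_i$ are pairwise independent and $|a_i-\ell_i(p)|\leq11\beta$. Then $|a_1+a_2+a_3|\leq33\beta$. Variances add, so each $a_i$ has standard deviation at most $33\beta$, and each $\ell_i(p)$ at most $44\beta$. By Chebyshev's inequality,
$$
\Pr\bigl(\|p-\mathbb{E}p\|\geq\tfrac12\bigr)\leq12(44\beta)^2<\tfrac1{10},
$$
which contradicts the minimality of $R$.

Thus eventually $R=0$, and $p=0$ with probability $1-o(1)$. This says that $m_0^2=(1-o(1))s^2$.
\end{proof}

\subsection{A Hermitian normalization}

Given a Hermitian product on $V^*$, let $P_H$ be the orthogonal projection onto $\C\alpha_H$. Let $\Pi_p$ be the orthogonal projection onto the plane of forms that vanish at $p$. Put
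$$
\kappa(H,K)=\tr(P_HP_K),\qquad\Delta_p=\sum_{H\ni p}P_H-\frac{m_p}2\Pi_p .
$$
We use the Hilbert--Schmidt norm for operators, and the Fubini--Study angle as the distance on $\PP^2$ and on its dual. Thus $\kappa(H,K)$ is the squared cosine of the distance from $H$ to $K$.

The next lemma is the tight frame proof of Langer's inequality \cite{L} given by de Borbon and Panov \cite{dBP}, with the error term kept. The normalization goes back to Barthe \cite{Ba}.

\begin{lemma}\label{lem:frame}
If $d\geq4$ and $m=\max_p m_p<2d/3$, there is a Hermitian product with $\sum_HP_H=\frac d3I$. For this product,
\begin{equation}\label{eq:defect}
2\sum_p\|\Delta_p\|^2=\sum_Hn_H-\frac{d^2}3-d .
\end{equation}
\end{lemma}

\begin{proof}
Start with any Hermitian product. By compactness there is $c_0>0$ such that at least $d-m$ of the $\alpha_H$ have distance at least $c_0$ from any given plane of $V^*$, at least $d-1$ from any given line, and all from $0$. If $g\in SL(V^*)$ has singular values $s_1\geq s_2\geq s_3$, then
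$$
\prod_H\|g\alpha_H\|\geq c_0^d\,s_1^{d-m}s_2^{m-1}s_3=c_0^d\,(s_1/s_2)^{2d/3-m}(s_2/s_3)^{d/3-1}.
$$
So the left side has a minimum. For the corresponding Hermitian product, the vanishing of the derivative says that $\sum_HP_H$ is scalar.

Now $\sum_{H,K}\kappa(H,K)=d^2/3$ and $\|\Delta_p\|^2=\sum_{H,K\ni p}\kappa(H,K)-m_p^2/2$. Sum over $p$ and use \eqref{eq:count}.
\end{proof}

For the rest of the section, $\A$ satisfies the hypothesis of Proposition \ref{prop:double}. We choose coordinates in which the product of Lemma \ref{lem:frame} is the standard one. By \eqref{eq:defect} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
\sum_p\|\Delta_p\|^2=o(d^2),\qquad\sum_H\sum_{p\in H}\|\Delta_p\|=\sum_pm_p\|\Delta_p\|=o(d^2).
\end{equation}
We may assume that the uniform probability measure on $\A$ converges weakly to a measure $\mu$ on the dual plane. Then $\int P_H\,d\mu=\frac13I$. Choose $\gamma\to0$ such that the Prokhorov distance between the two measures is less than $\gamma^2$. For any fixed closed set $F$, both the $\gamma^2$-neighbourhood and the $\gamma$-neighbourhood of $F$ contain $(\mu(F)+o(1))d$ lines of $\A$.

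For a fixed point $q\in\PP^2$, let $\check q$ be the pencil of all lines through $q$, and put $\Sigma_q=\int_{\check q}P_H\,d\mu$. We call $q$ \emph{isotropic} if $\Sigma_q=\frac12\mu(\check q)\Pi_q$.

\begin{lemma}\label{lem:iso}
If $q$ lies on two distinct non-orthogonal lines of $\supp\mu$, then $q$ is isotropic.
\end{lemma}

\begin{proof}
Let $K\in\supp\mu$ pass through $q$. Every neighbourhood of $K$ contains a positive proportion of $\A$. So by \eqref{eq:small} there are lines $H\in\A$ tending to $K$ with $\sum_{p\in H}\|\Delta_p\|=o(d)$. For a continuous function $\varphi$ on $\PP^2$, the function
$$
\Phi(H,L)=\varphi(H\cap L)\,(I-P_H)P_LP_H
$$
extends continuously by zero to the diagonal. For $p\in H$ we have $(I-P_H)\Pi_pP_H=0$, and therefore
$$
\sum_{L\in\A}\Phi(H,L)=\sum_{p\in H}\varphi(p)(I-P_H)\Delta_pP_H=o(d).
$$
Hence $\int\Phi(K,L)\,d\mu(L)=0$. Letting $\varphi$ decrease to the indicator function of $q$, we get $(I-P_K)\Sigma_qP_K=0$. So $\alpha_K$ is an eigenvector of $\Sigma_q$. A Hermitian operator on a plane with two independent non-orthogonal eigenvectors is scalar, and $\tr\Sigma_q=\mu(\check q)$.
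\end{proof}

Let $\cS_q$ be the set of lines of $\A$, and $\cP_q$ the set of intersection points, at distance at most $\gamma$ from $q$. Every line of $\A$ through a point of $\cP_q$ belongs to $\cS_q$. The counting measure of $\cS_q$, divided by $d$, converges to $\mu|_{\check q}$.

\begin{lemma}\label{lem:vertex}
Let $q$ be isotropic with $\mu(\check q)>0$. Then $(\cS_q,\cP_q)$ is tight, and for each $\tau>0$ only $o(d^2)$ of its far pairs are more than $\tau$ apart. Moreover, one of the following holds:
\begin{enumerate}
\item $\mu|_{\check q}$ consists of two orthogonal atoms of equal mass;
\item all but $o(d)$ lines of $\cS_q$ pass through one point of $\cP_q$, and so $\mu(\check q)\leq\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
All but $o(d)$ lines of $\cS_q$ pass within $\gamma^2$ of $q$. Two such lines that are more than $\tau$ apart meet within $O(\gamma^2/\tau)$ of $q$, hence eventually in $\cP_q$. This proves the assertion on far pairs.

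Since $q$ is isotropic, $\sum_{K\in\cS_q}(\kappa(H,K)-\frac12)=o(d)$ uniformly for $H\in\cS_q$. For $p\in H$ we have $\tr(P_H\Delta_p)=\frac12+\sum_{K\ni p,\,K\neq H}(\kappa(H,K)-\frac12)$. Therefore
$$
\sum_{p\in H\cap\cP_q}\tr(P_H\Delta_p)=\frac{\nu(H)-\phi(H)}2+\sum_{K:\,\{H,K\}\text{ far}}\bigl(1-\kappa(H,K)\bigr)+o(d).
$$
Tightness follows from \eqref{eq:small} and the assertion on far pairs.

If the support of $\mu|_{\check q}$ has at most two points, isotropy gives (1). Otherwise Lemma \ref{lem:conc}, in an affine chart containing $q$, gives (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:double}}

Suppose first that $\mu$ has no atoms. The sets $\{K\mid\kappa(H,K)=0\}$ are distinct lines of the dual plane, so only countably many of them have positive measure. By Fubini's theorem, $\{\kappa=0\}$ is a null set for $\mu\otimes\mu$. A double point $p=H\cap K$ has $\|\Delta_p\|^2=2\kappa(H,K)$. Hence \eqref{eq:small} gives
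$$
\limsup t_2/d^2\leq(\mu\otimes\mu)\{\kappa\leq\tau\}\qquad\text{for every }\tau>0,
$$
and $t_2=o(d^2)$. It remains to rule out an atom $H_0$ of mass $a>0$.

\smallskip
\emph{Step 1: $\mu$ is carried by a triangle.}
Let $Q$ be the set of points $H_0\cap K$ with $K\in\supp\mu$ and $0<\kappa(H_0,K)<1$. By Lemma \ref{lem:iso} each $q\in Q$ is isotropic, so
$$
\tfrac12\mu(\check q)=\int_{\check q}\kappa(H_0,K)\,d\mu(K)\geq a .
$$
The disjoint sets $\check q\setminus\{H_0\}$ thus have mass at least $a$. So $Q$ is finite, and
$$
\tfrac13=\int\kappa(H_0,K)\,d\mu(K)=a+\sum_{q\in Q}\bigl(\tfrac12\mu(\check q)-a\bigr).
$$
A non-zero term of the sum belongs to case (2) of Lemma \ref{lem:vertex}. There is at most one such term, since otherwise $(a+o(1))d$ lines would pass through two distinct points. Exactly one would give $\frac13=\frac12\mu(\check q)\leq\frac16$. Hence $a=\frac13$, and $\mu$-almost every other line is orthogonal to $H_0$.

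The lines orthogonal to $H_0$ form a pencil $\check q$, with $\mu(\check q)=\frac23$ and $\Sigma_q=\frac13(I-P_{H_0})=\frac13\Pi_q$. Only case (1) of Lemma \ref{lem:vertex} is possible for this point. So, in suitable unitary coordinates, $\mu$ gives mass $\frac13$ to each of the lines $x=0$, $y=0$, $z=0$.

\smallskip
\emph{Step 2: the lines near one side.}
The points $q_1=(0:0:1)$ and $q_2=(0:1:0)$ are isotropic. Write $\cS_i,\cP_i,\nu_i,\phi_i$ for the data attached to $q_i$. Let $\cX\subset\cS_1\cap\cS_2$ be the set of lines of $\A$ within $\gamma$ of $x=0$. Then $|\cX|=(\frac13+o(1))d$ and $|\cS_i|=(\frac23+o(1))d$. All but $o(d)$ lines of $\cS_1\setminus\cX$ are within $\gamma$ of $y=0$. By Lemma \ref{lem:vertex}, only $o(d^2)$ far pairs for $q_1$ have exactly one member in $\cX$.

The sets $\cP_1$ and $\cP_2$ are disjoint, so tightness gives
$$
\sum_{H\in\cX}(\phi_1(H)+\phi_2(H))\leq\sum_{H\in\cX}n_H+o(d^2)\leq|\cX|^2+o(d^2).
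$$
Every pair in $\cX$ is far for at least one of $q_1,q_2$. Hence only $o(d^2)$ pairs in $\cX$ are far for both.

Write the lines of $\cX$ as $x=\xi_1y+\xi_2z$ with $\xi\in\C^2$, and use the maximum norm on $\C^2$. Fix $M=300C$, with $C$ as in \eqref{eq:ST}. Take a closed ball of least radius $R$ containing at least $(1-\frac1{2M})|\cX|$ of the points $\xi$, and let $\xi^0$ be its centre. Then $R>0$, and both $R$ and $\xi^0$ tend to $0$. Put $u=(\xi-\xi^0)/R$. Two lines of $\cX$ that meet in $\cP_2$ satisfy
\begin{equation}\label{eq:slope}
|u_1(H)-u_1(K)|\leq2\gamma\,|u_2(H)-u_2(K)| .
\end{equation}
So \eqref{eq:slope} holds for all but $o(d^2)$ of the pairs in $\cX$ that are far for $q_1$. The same is true with the indices $1$ and $2$ exchanged.

We may assume that the distribution of $u$ on $\cX$ converges vaguely to a measure $\lambda$ on $\C^2$. Its mass is $1-\eta$, with $0\leq\eta\leq\frac1{2M}$.

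\smallskip
\emph{Step 3: $\eta=0$.}
Suppose that $\eta>0$. Let $T\to\infty$ so slowly that the proportions of $\cX$ with $|u|\leq T$ and with $|u|\leq3T$ both tend to $1-\eta$. After exchanging $y$ and $z$ if necessary, there is a set $\cW\subset\cX$ of $w=(\eta/6+o(1))d$ lines with $|u|=|u_1|>3T$. If $H\in\cW$ and $|u(K)|\leq T$, then $|u_1(H)-u_1(K)|\geq\frac12|u(H)-u(K)|$, so \eqref{eq:slope} fails. By Step 2,
$$
\sum_{H\in\cW}\phi_1(H)\leq w\cdot\frac{\eta d}3+o(d^2)=2w^2+o(d^2).
$$
Let $g$ be the indicator function of $\cW$. By tightness and \eqref{eq:tight} we have, up to errors $o(d^2)$,
$$
\sum_{p\in\cP_1}g_p\leq2w^2,\qquad\sum_{p\in\cP_1}g_p^2\leq3w^2,\qquad\sum_{p\in\cP_1}g_pm_p=\tfrac23dw .
$$

Split the last sum into three ranges, again up to errors $o(d^2)$. The points with $m_p\leq M$ contribute at most $2Mw^2$. Those with $M<m_p\leq d/M$ contribute at most $\sqrt{3C/M}\,dw$, by \eqref{eq:ST} and Cauchy--Schwarz. Those with $m_p>d/M$ have at most $w+O(1)$ incidences with $\cW$, so they contribute at most $\frac13dw$. Dividing by $dw$, we reach the contradiction
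$$
\tfrac23\leq\tfrac13M\eta+\sqrt{3C/M}+\tfrac13\leq\tfrac16+\tfrac1{10}+\tfrac13 .
$$

\smallskip
\emph{Step 4: conclusion.}
Now $\lambda$ is a probability measure, and it is not a point mass because $R$ is minimal. After exchanging $y$ and $z$ if necessary, its first marginal $\lambda_1$ is not a point mass.

In the chart $z=1$, use the coordinates $x'=(x-\xi_1^0y)/R$ and $y$. A line of $\cX$ has slope $dx'/dy=u_1$. The lines within $\gamma$ of $y=0$ have slopes tending uniformly to $\infty$. So the distribution of the directions of $\cS_1$ converges to $\frac12(\lambda_1+\delta_\infty)$, whose support has at least three points.

Hypothesis (2) of Lemma \ref{lem:conc} also holds in these coordinates. For pairs inside $\cX$ it follows from \eqref{eq:slope} and $\eta=0$. For all but $o(d^2)$ pairs outside $\cX$, both slopes tend to $\infty$. The remaining far pairs number $o(d^2)$, by Step 2. Tightness does not depend on coordinates, so Lemma \ref{lem:conc} produces a point of multiplicity $(\frac23-o(1))d$. This contradicts the hypothesis of the proposition.
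\qed

\section{Foliations with many invariant lines}\label{sec:fol}

Bedrouni and Mar\'in \cite{BM} characterize the Fermat foliation by three non-collinear radial singularities of maximal order. We need a version that allows a positive proportion of the lines to be missing.

\begin{lemma}\label{lem:three}
Let $N\geq5$ and $k=\lfloor N/5\rfloor$. Let $\F$ be a foliation of degree $N+1$. If three distinct points each lie on at least $N-k+2$ invariant lines, then $\F$ is projectively equivalent to the Fermat foliation.
\end{lemma}

\begin{proof}
Let $\theta$ define $\F$, and put two of the points at $(1:0:0)$ and $(0:1:0)$. The equation of each invariant line $y=az$ divides $z\theta(y)-y\theta(z)$. So $y^{N-k}$ divides $\theta(z)|_{z=0}$, and likewise so does $x^{N-k}$. As $2(N-k)>N+1$, the line $z=0$ is invariant. The same holds for the line through any two of the three points.

Suppose that the points are collinear. We may assume that the third is $(1:1:0)$ and that $\theta(z)=0$. The restrictions $A,B$ of $\theta(x),\theta(y)$ to $z=0$ are not both zero. The forms $A$, $B$, $A-B$ are divisible by the $(N-k+1)$-th powers of $x$, $y$, $x-y$ respectively. The Jacobian of $A$ and $B$ has degree $2N$ and is divisible by $(xy(x-y))^{N-k}$, so it vanishes. Hence two of $A,B,A-B$ are non-zero and proportional. This gives $2(N-k+1)\leq N+1$, which is false.

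So we may take the three points to be the coordinate points. Then
$$
\theta=ux\partial_x+vy\partial_y+wz\partial_z
$$
with forms $u,v,w$ of degree $N$. A line $x=ay$ with $a\neq0$ is invariant exactly when $x-ay$ divides $u-v$. Hence $u-v$ is divisible by a form $f(x,y)$ of degree $N-k$ that is prime to $xy$, and so $\deg_z(u-v)\leq k$. In the same way $\deg_x(v-w)\leq k$ and $\deg_y(w-u)\leq k$.

Every monomial of degree $N$ has an exponent greater than $k$. If it has two, its coefficients in $u,v,w$ agree. If only the exponent of $x$ exceeds $k$, its coefficients in $v$ and $w$ agree, and similarly for $y$ and $z$. Subtracting a multiple of $\theta_E$, we may therefore assume that
$$
\deg_yu,\ \deg_zu,\ \deg_xv,\ \deg_zv,\ \deg_xw,\ \deg_yw\ \leq\ k .
$$

Write $u=\sum_iu_i(x,y)z^i$ and $v=\sum_iv_i(x,y)z^i$, so that $f$ divides every $u_i-v_i$. The exponents of $y$ lie in $[0,k]$ for $u_i$, and in $[N-2k,N]$ for $v_i$. A non-zero multiple of $f$, however, involves two exponents of $y$ that differ by at least $N-k>3k$. So $u=0$ would imply $v=0$, and by symmetry none of $u,v,w$ is zero. For the same reason the multiples $u_iv_j-u_jv_i$ of $f$ all vanish. Thus $u/v$ does not depend on $z$.

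By symmetry, $u/v=F_1(x/y)$, $v/w=F_2(y/z)$ and $u/w=F_3(x/z)$ for rational functions satisfying $F_1(s)F_2(t)=F_3(st)$. Logarithmic differentiation shows that these are monomials with a common exponent $j$, and $j>0$ because $\deg_xu>\deg_xv$. Hence $(u,v,w)=G\cdot(c_1x^j,c_2y^j,c_3z^j)$ for a polynomial $G$ and non-zero constants $c_i$. As $\F$ has finitely many zeros, $G$ is constant and $j=N$. A rescaling of the coordinates completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fol}}

Suppose that the theorem fails. By Proposition \ref{prop:fol} there is then a sequence of non-Fermat foliations of degrees $e\to\infty$, whose arrangements $\A$ of invariant lines have $d=(3+o(1))e$. Proposition \ref{prop:fol}(1), together with \eqref{eq:defect} and \eqref{eq:count}, gives
$$
\sum_pm_p=(3+o(1))e^2,\qquad\sum_pm_p^2=(12+o(1))e^2 .
$$
Proposition \ref{prop:fol}(2) now shows that there are at least $(1-o(1))e^2$ intersection points. Hence $\sum_p(m_p-3)\leq o(e^2)$. By Proposition \ref{prop:double} we have $t_2=o(e^2)$, so
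$$
\sum_{m_p\geq4}m_p\leq4\sum_{m_p\geq4}(m_p-3)=o(e^2).
$$
For fixed $M$ it follows that $\sum_{m_p\leq M}m_p^2\leq(9+o(1))e^2$. Then \eqref{eq:ST} yields
$$
\sum_{m_p>d/M}m_p^2\geq\bigl(3-9C/M-o(1)\bigr)e^2,
$$
and this sum has a bounded number of terms.

Pass to a subsequence on which, for every $i$, the $i$-th largest multiplicity divided by $e$ has a limit $x_i\in[0,1]$. Letting $M\to\infty$ gives $\sum x_i^2\geq3$. On the other hand $\sum x_i\leq3$, since a bounded set of points has at most $d+O(1)$ incidences with $\A$. Therefore $x_1=x_2=x_3=1$. Lemma \ref{lem:three} applies for large $e$, a contradiction.
\qed

\section{Combinatorial invariance of freeness and near freeness}\label{sec:comb}

We first show that a dense subarrangement of $\cM_N$ can be recognized from its lattice. The argument is of the kind used in linearity testing \cite{BLR}.

\begin{lemma}\label{lem:rigid}
Let $N\geq6$, and let $\A$ be obtained from $\cM_N$ by deleting $\delta<N/3$ lines. If $L(\B)\cong L(\A)$, then $\B$ is projectively equivalent to a subarrangement of $\cM_N$.
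\end{lemma}

\begin{proof}
Let $U$ be the group of $N$-th roots of unity. Apart from coordinate lines, $\A$ consists of the three families
$$
y=a_1z,\qquad z=a_2x,\qquad x=a_3y\qquad(a_i\in U_i\subset U).
$$
Three lines, one from each family, are concurrent exactly when $a_1a_2a_3=1$.

The corresponding families of $\B$ lie in pencils with three distinct centres, and no line of one family contains the centre of another. If the centres are not collinear, the families have equations of the same form, with parameters in $G=\C^*$. If they are collinear, the equations can be written as $x=b_1z$, $y=b_2z$, $x+y=-b_3z$, with parameters in $G=(\C,+)$. Writing $G$ multiplicatively in both cases, we obtain injections $g_i:U_i\to G$ such that
$$
g_1(a_1)g_2(a_2)g_3(a_3)=1\quad\text{whenever }a_1a_2a_3=1 .
$$

Fix $t\in U$. The sets $U_i(t)=U_i\cap t^{-1}U_i$ are non-empty. If $a\in U_1(t)$, $b\in U_2(t)$ and $(abt)^{-1}\in U_3$, then
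$$
g_1(at)/g_1(a)=g_2(bt)/g_2(b).
$$
Given $a,a'\in U_1(t)$, all but at most $2\delta<N$ elements $b\in U$ are admissible for both. So $g_1(at)/g_1(a)$ is a constant $\psi(t)$ on $U_1(t)$. By symmetry the same holds for $g_2$ and $g_3$, with the same constant.

Since $3\delta<N$, for any $t,t'\in U$ there is $a$ with $a,at,att'\in U_1$. Thus $\psi:U\to G$ is a homomorphism, and it is injective because $g_1$ is. This forces $G=\C^*$ and $\psi(U)=U$. Moreover $g_i=c_i\psi$ for constants with $c_1c_2c_3=1$, and a rescaling of the coordinates makes all $c_i$ equal to $1$. Each remaining line of $\B$ joins two centres, so it is a coordinate line.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mdr}}

Take $\eps=\frac1{12}\min(\eps_0,\,1/e_0,\,1/7)$, with $\eps_0$ and $e_0\geq1$ as in Theorem \ref{thm:fol}, and let $\rho=\mdr(\A)$. It suffices to prove that $\mdr(\B)\leq\rho$, since the roles of $\A$ and $\B$ can then be exchanged.

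As in \cite[\S3]{AS1}, we first pass to a foliation. A non-zero element of $D_0(\A)_\rho$ gives a non-zero section of $T_{\PP^2}(\rho-1)$. Dividing by the equation of its divisor of zeros, we obtain a foliation $\F$ of some degree $e\leq\rho$. Let $\A'\subset\A$ be the set of lines not contained in this divisor. They are invariant under $\F$, and $|\A\setminus\A'|\leq\rho-e$.

Let $\B'\subset\B$ correspond to $\A'$. Multiplying a derivation by the equations of the lines of $\B\setminus\B'$ shows that $\mdr(\B)\leq\mdr(\B')+\rho-e$. So it is enough to prove that $\mdr(\B')\leq e$.

If $e=0$, the lines of $\A'$ are concurrent. So are those of $\B'$, and $\mdr(\B')=0$. If $e\geq1$, then $d-\rho+e\leq|\A'|\leq3e$, whence $e\geq(d-\rho)/2\geq d/4$. The integer $\delta=3e-|\A'|$ satisfies
$$
0\leq\delta\leq3\rho-d\leq3\eps d\leq12\eps e .
$$
If $\delta=0$, Proposition \ref{prop:fol} gives $\chi_0(\B',t)=(t-e)(t-2e+1)$, and $\mdr(\B')\leq e$ by Lemma \ref{lem:RR}.

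If $\delta\geq1$, then $e\geq1/(12\eps)\geq\max(e_0,7)$ and $\delta\leq\eps_0e$. By Theorem \ref{thm:fol} we may assume that $\F$ is the Fermat foliation. Then $\A'$ is obtained from $\cM_{e-1}$ by deleting $\delta\leq e/7<(e-1)/3$ lines. By Lemma \ref{lem:rigid}, the lines of $\B'$ are also invariant under a foliation of degree $e$. Hence $\mdr(\B')\leq e$.
\qed

\begin{corollary}
Let $\A$ be free, respectively nearly free, with exponents $(a,b)$, where $a\leq b$ and $a\leq(\frac13+\eps)d$. Then every arrangement with the same intersection lattice is free, respectively nearly free, with the same exponents.
\end{corollary}

\begin{proof}
We have $a=\mdr(\A)$. Apply Theorems \ref{thm:mdr} and \ref{thm:dPW}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Keep the same $\eps$. The hypothesis gives $d=2n+r+1\geq(3-\eps)n-2$, so $n-1\leq(\frac13+\eps)d$. If some realization of $L(\A)$ has $\mdr\leq n-1$, then all realizations have the same $\mdr$ by Theorem \ref{thm:mdr}, and Theorem \ref{thm:dPW} gives the result.

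Otherwise every realization has $\mdr\geq n$, and Lemma \ref{lem:RR} applies. If $c=0$, all realizations are free. If $c=1$ and $r\neq2$, all are nearly free. If $c=1$ and $r=2$, each one is either free or nearly free. In this last case $n\leq5$, so $d\leq13$, and freeness is combinatorial for at most $14$ lines by \cite{BK}.
\qed

\medskip
We close with three examples.

\begin{example}
For every $k\geq2$, \cite[Theorem 1.2]{AAS} gives two arrangements of $9k+3$ lines with isomorphic lattices and with $\mdr$ equal to $4k+1$ and $5k+1$. So the constant $\frac13+\eps$ in Theorem \ref{thm:mdr} cannot be replaced by $\frac49$, even for large $d$.
\end{example}

\begin{example}
Let $k\geq4$ and $f(x,z)=x(x^k-z^k)(x^k-2z^k)$. The foliation $f(x,z)\partial_x+f(y,z)\partial_y$ has degree $2k+1$, and the $5k+3$ lines of $z(x^k-y^k)f(x,z)f(y,z)=0$ are invariant. It is not a Fermat foliation: $2k+2$ of these lines pass through $(0:1:0)$, and no $2k$ of them lie on a circle of that pencil. Hence Theorem \ref{thm:fol} fails for $\eps_0=\frac12$.
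\end{example}

\begin{example}
Plus-one generation, the other property studied in \cite{AIM}, is not combinatorial however far apart the exponents are. Take six lines $H_1,\dots,H_6$ with only double points, and let
$$
Z=\{H_1\cap H_2,\ H_3\cap H_4,\ H_5\cap H_6\}.
$$
Join a general point $q$ to the other twelve double points, and add general lines through $q$ until its multiplicity is a given $m\geq12$. The lattice of the resulting arrangement $\A$ does not depend on whether $Z$ is collinear.

The derivation $\alpha_{H_1}\cdots\alpha_{H_6}\partial_q$ defines a section of $\cE(6)$ whose zero scheme is $Z$. As in \cite{FV}, this gives an exact sequence
$$
0\to S(-6)\to D_0(\A)\to I_Z(1-m)\to0 .
$$
If $Z$ is collinear, $D_0(\A)$ has generators of degrees $6,m,m+2$ and one relation, of degree $m+3$. So $\A$ is plus-one generated with exponents $(6,m)$ and level $m+2$. If $Z$ is not collinear, $D_0(\A)$ needs four generators, and $\A$ is not plus-one generated.
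\end{example}

\end{document}
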